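\documentclass{amsart}
\usepackage[utf8]{inputenc}
\usepackage[T1]{fontenc}
\usepackage{fullpage,amsmath,amssymb,amsthm,hyperref}

\newcommand{\R}{\mathbb{R}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\Sp}{\mathbb{S}}
\renewcommand{\H}{\mathcal{H}}
\newcommand{\D}{\mathcal{D}}
\newcommand{\E}{\mathcal{E}}
\newcommand{\Q}{\mathcal{Q}}
\newcommand{\eps}{\varepsilon}
\newcommand{\supp}{\operatorname{supp}}
\newcommand{\diam}{\operatorname{diam}}
\newcommand{\dist}{\operatorname{dist}}
\newcommand{\Stop}{\mathsf{Stop}}
\newcommand{\Top}{\mathsf{Top}}
\newcommand{\Tree}{\mathsf{Tree}}
\newcommand{\Good}{\mathsf{Good}}
\newcommand{\ND}{\mathsf{ND}}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}
\newtheorem{corollary}{Corollary}
\newtheorem{other}{Theorem}
\renewcommand{\theother}{\Alph{other}}

\begin{document}

\title[Sharp conditions on odd kernels]{Sharp conditions on an odd kernel for the $L^2$-boundedness of singular integral operators with respect to measures with polynomial growth in $\R^d$}
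\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Girela-Sarri\'on proved that a Carleson condition on the $\beta$-numbers of a measure $\mu$ with polynomial growth of degree $n$ in $\R^d$ implies the $L^2(\mu)$-boundedness of all singular integrals with an odd $\mathcal C^2$ Calder\'on-Zygmund kernel. We determine how regular the kernel has to be. Lipschitz regularity is enough, and no weaker modulus of continuity is. For a homogeneous Calder\'on-Zygmund kernel it is also enough that its restriction to the sphere belong to $H^{(d-n+1)/2}$, and this exponent is optimal. For $n=1$ we characterize the continuous homogeneous odd kernels for which the conclusion holds. In the plane they are exactly those in $H^1(\Sp^1)$.
\end{abstract}

\maketitle

\section{Introduction}

Fix integers $1\le n<d$. An odd function $K\colon\R^d\setminus\{0\}\to\R$ is an \emph{odd Calder\'on-Zygmund kernel} if, for some $c_K>0$ and $0<\delta\le1$,
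\begin{equation}\label{eq:CZ}
|K(x)|\le\frac{c_K}{|x|^n},\qquad |K(x)-K(x')|\le c_K\frac{|x-x'|^\delta}{|x|^{n+\delta}}\quad\text{if }|x-x'|\le\frac{|x|}2 .
\end{equation}
We call $K$ \emph{homogeneous} if $K(tx)=t^{-n}K(x)$ for all $t>0$. For a signed measure $\nu$ we put
\[
T_\eps\nu(x)=\int_{|x-y|>\eps}K(x-y)\,d\nu(y),\qquad T_*\nu=\sup_{\eps>0}|T_\eps\nu|.
\]
Given a Radon measure $\mu$, we say that $T_\mu$ is bounded in $L^2(\mu)$ when the operators $f\mapsto T_\eps(f\mu)$ are bounded in $L^2(\mu)$ uniformly in $\eps$.

The measure $\mu$ has \emph{polynomial growth} (of degree $n$, with constant $c_0$) if $\theta_\mu(x,r):=r^{-n}\mu(B(x,r))\le c_0$ for all $x$ and $r$. Its $\beta$-numbers are defined by
\[
\beta_\mu(x,r)^2=\inf_L\frac1{r^n}\int_{B(x,r)}\Big(\frac{\dist(y,L)}r\Big)^2d\mu(y),
\]
where $L$ runs over the $n$-planes. Its Jones-Wolff potential and its energy are
\[
W_\mu(x)=\int_0^\infty\beta_\mu(x,r)^2\,\theta_\mu(x,r)\,\frac{dr}r,\qquad \E(\mu)=\int W_\mu\,d\mu .
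\]
Building on the work of Tolsa \cite{To2} and of Azzam and Tolsa \cite{AT}, Girela-Sarri\'on \cite{GS} obtained the following result.

\begin{other}\label{th:GS}
Let $\mu$ be a finite Radon measure with polynomial growth such that, for all balls $B$,
\begin{equation}\label{eq:GS}
\int_B\int_0^{r(B)}\beta_\mu(x,r)^2\,\theta_\mu(x,r)\,\frac{dr}r\,d\mu(x)\lesssim\mu(B).
\end{equation}
If $K$ is odd, of class $\mathcal C^2$, and $|\nabla^jK(x)|\lesssim|x|^{-n-j}$ for $j=0,1,2$, then $T_\mu$ is bounded in $L^2(\mu)$.
\end{other}

We shall use a weaker form of \eqref{eq:GS}: for some $c_1>0$ and $\kappa\ge1$,
\begin{equation}\label{eq:H}
\E(\mu|_B)\le c_1\,\mu(\kappa B)\qquad\text{for all balls }B.
\end{equation}
This hypothesis cannot be relaxed. Jaye, Nazarov and Tolsa \cite{JNT} showed that a measure without atoms has polynomial growth and satisfies \eqref{eq:H} as soon as all smooth odd kernels give bounded operators. D\k{a}browski and Tolsa \cite{DT} showed that for $d=n+1$ the Riesz kernel alone forces this.

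What remains is the hypothesis on the kernel. The two derivatives in Theorem \ref{th:GS} come from Tolsa's theorem on uniformly rectifiable measures \cite{To3}, which had lowered the $\mathcal C^\infty$ assumption of \cite{CDM,DS}. For homogeneous kernels on a Lipschitz graph in the plane, the problem is to bound the operator with kernel
\begin{equation}\label{eq:F}
\frac1{x-y}\,F\Big(\frac{A(x)-A(y)}{x-y}\Big).
\end{equation}
Murai's bound $O(1+|t|)$ for $F(s)=e^{its}$ \cite{Mu} covers, by superposition, the functions with $\int(1+|t|)|\widehat F(t)|\,dt<\infty$. These form a proper subclass of $\mathcal C^1$. The powers $F(s)=s^k$ have recently been studied by Hern\'andez, Mateu and Prat \cite{HMP}, who obtain bounds uniform in $k$ when $\|A'\|_\infty\le 1$. We know of no earlier result that covers all odd kernels satisfying \eqref{eq:CZ} with $\delta=1$, even on Lipschitz graphs.

Call a kernel \emph{admissible} if $T_\mu$ is bounded in $L^2(\mu)$ for every finite Radon measure $\mu$ with polynomial growth that satisfies \eqref{eq:H}. Our main result is the following, where $H^s$ denotes the $L^2$-based Sobolev space.

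\begin{theorem}\label{th:main}
An odd Calder\'on-Zygmund kernel $K$ is admissible in each of these cases:
\begin{enumerate}
\item[(a)] \eqref{eq:CZ} holds with $\delta=1$;
\item[(b)] $K$ is homogeneous and $K|_{\Sp^{d-1}}\in H^{(d-n+1)/2}(\Sp^{d-1})$.
\end{enumerate}
\end{theorem}

Both parts are optimal for all $n$ and $d$, even under the original hypothesis \eqref{eq:GS}.

\begin{theorem}\label{th:sharp}
Let $\omega\colon(0,\infty)\to(0,\infty)$ be non-decreasing, with $\omega(t)/t\to\infty$ as $t\to0$. There is an odd homogeneous kernel $K$ with the following properties.
\begin{enumerate}
\item It satisfies \eqref{eq:CZ} for every $\delta<1$, and $|K(x)-K(y)|\lesssim\omega(|x-y|)$ on $\Sp^{d-1}$.
\item $K|_{\Sp^{d-1}}\in H^s(\Sp^{d-1})$ for every $s<(d-n+1)/2$.
\item $T_\mu$ is unbounded in $L^2(\mu)$ for some finite measure $\mu$ with polynomial growth and $W_\mu\in L^\infty(\mu)$. In particular, this measure satisfies \eqref{eq:GS}.
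\end{enumerate}
\end{theorem}

For $n=1$ we can describe the admissible homogeneous kernels completely. For a convex function $U$, write
\[
\Delta_U(s,t)=U(s)+U(t)-2U\Big(\frac{s+t}2\Big)\ge0 .
\]
We say that a function $K$ on $\R^l\setminus\{0\}$ has \emph{property} (C) if every point of $\R^l\setminus\{0\}$ is the centre of an open ball $V$ on which there is a convex function $U\colon V\to\R$ with
\begin{equation}\label{eq:C}
|K(s)-K(t)|^2\le\Delta_U(s,t)\qquad\text{for all }s,t\in V.
\end{equation}
Lipschitz regularity corresponds to $U(s)=c|s|^2$.

\begin{theorem}\label{th:char}
Let $n=1$ and $d\ge2$, and let $K$ be odd, continuous and homogeneous. Then $K$ is admissible if and only if it has property \textup{(C)}. For $d=2$, this happens if and only if $K|_{\Sp^1}\in H^1(\Sp^1)$.
\end{theorem}

Combined with \cite{DT}, these results give a sharp form of the theorem of \cite{To2}.

\begin{corollary}\label{cor}
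Let $d=n+1$, and consider the finite measures $\mu$ without atoms for which the $n$-dimensional Riesz transform (for $n=1$, the Cauchy transform) is bounded in $L^2(\mu)$. The kernels of Theorem \ref{th:main} give operators bounded in $L^2(\mu)$ for all such $\mu$. When $d=2$, an odd, continuous and homogeneous kernel has this property if and only if $K|_{\Sp^1}\in H^1(\Sp^1)$.
\end{corollary}

For $n\ge2$ we do not obtain an explicit condition that is both necessary and sufficient; Lemma \ref{le:nec} gives a necessary one. Nor do we know whether H\"older continuity can be dropped from Theorem \ref{th:main}(b) when $n\ge2$. For $n=1$ it follows from the Sobolev embedding.

The main new ingredient is an estimate for \eqref{eq:F}, which rests on Jensen's inequality and Plancherel's theorem. To pass from graphs to general measures we follow the scheme of \cite{To2,GS}, with a different proof that needs only H\"older continuity of the kernel. The necessity proof uses graphs that oscillate at widely separated scales, in the spirit of David's lower bound for the Cauchy integral \cite{Da1}, together with the Bellman function method of Burkholder and of Nazarov, Treil and Volberg.

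Sections 2 and 3 collect the results that we quote. Section 4 states three main lemmas and deduces Theorem \ref{th:main}. These lemmas are proved in Sections 5--6, 7--9 and 10, respectively. Section 11 contains the remaining proofs.

\section{Preliminaries}

\subsection{Notation}
We set $m=d-n$ and write $\|\mu\|$ for the total mass of $\mu$. The centred maximal operator $M_\mu$ is bounded in $L^p(\mu)$ for $1<p\le\infty$, uniformly in $\mu$. For a locally integrable function $a$ on $\R$ and $r>0$, we put
\[
a_r(x)=\frac1r\int_x^{x+r}a(y)\,dy .
\]
An $L$-Lipschitz graph is a rotated copy of the graph of an $L$-Lipschitz map $\R^n\to\R^m$. We say that $K$ has \emph{property} (G) if, for each $L$, the operator $T_\sigma$ is bounded in $L^2(\sigma)$ uniformly over the measures $\sigma=\H^n|_\Gamma$, where $\Gamma$ is an $L$-Lipschitz graph.

\subsection{Remarks on the energy}
Both $W_\mu$ and $\E(\mu)$ increase with $\mu$. Also $\beta_\mu^2\le\theta_\mu$, as one sees by taking a plane through the centre of the ball. Thus the scales $r>r(B)$ contribute $O(c_0^2\mu(B))$ to $\E(\mu|_B)$, and \eqref{eq:GS} implies \eqref{eq:H}. In the same way, the Carleson estimate of David and Semmes \cite{DS} for the $\beta$-numbers of an $L$-Lipschitz graph $\Gamma$ gives
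\begin{equation}\label{eq:DS}
\E(\H^n|_E)\le C(L)\diam(E)^n\qquad\text{for all Borel sets }E\subset\Gamma .
\end{equation}

\subsection{Calder\'on-Zygmund theory}
We use the non-homogeneous $T(1)$ theorem \cite{To1,NTV} in the following form. For Lebesgue measure on $\R$ (with $n=d=1$) it is due to David and Journ\'e \cite{DJ}.

\begin{other}\label{th:T1}
Let $\mu$ have polynomial growth with constant $c_0$. Let $k(x,y)$ be an antisymmetric kernel that satisfies, in each variable, the size and H\"older estimates \eqref{eq:CZ} with constants $c_k$ and $\delta$. Suppose that, for some $N$ and $\kappa\geq1$, its truncations satisfy
\[
\int_Q|T_\eps(\chi_Q\mu)|^2\,d\mu\le N^2\mu(\kappa Q)
\]
for all cubes $Q$ and all $\eps>0$. Then $T_\mu$ is bounded in $L^2(\mu)$, with norm at most $C(n,d,\delta,\kappa)(N+c_0c_k)$.
\end{other}

\begin{other}\label{th:BP}
Let $K$ be an odd Calder\'on-Zygmund kernel and let $\sigma$ have polynomial growth. The following statements hold, with bounds that depend only on the constants in the hypotheses.
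\begin{enumerate}
\item If $T_\sigma$ is bounded in $L^2(\sigma)$, then $f\mapsto T_*(f\sigma)$ is bounded in $L^p(\sigma)$ for $1<p<\infty$.
\item Let $b$ be a sufficiently large dimensional constant. Suppose that every cube $Q$ with $\sigma(2Q)\le b\,\sigma(Q)$ contains a set $G$ with $\sigma(G)\ge\sigma(Q)/3$ such that $T_{\sigma|_G}$ is bounded in $L^2(\sigma|_G)$, uniformly in $Q$. Then $T_\sigma$ is bounded in $L^2(\sigma)$.
\item If $K$ has property \textup{(G)} and $\sigma=\H^n|_\Gamma$, where $\Gamma$ is a bi-Lipschitz image of $\R^n$, then $T_\sigma$ is bounded in $L^2(\sigma)$.
\end{enumerate}
\end{other}

For (1) and (2), see \cite[Theorems 2.21 and 2.22]{To4}. In (3), $\Gamma$ has big pieces of sets that have big pieces of Lipschitz graphs, by Azzam and Schul \cite[Corollary 1.7]{AS}. One then applies twice David's big pieces theorem \cite[Part III, Proposition 3.2]{Da2}; see \cite{FO} for its statement for H\"older kernels.

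\section{The dyadic lattice and the corona decomposition}

Let $\mu$ have polynomial growth with constant $c_0$, and suppose that $E=\supp\mu$ has diameter at most $1/2$. We use the lattice $\D=\bigcup_{k\ge0}\D_k$ of David and Mattila \cite[Theorem 3.2]{DM}, with large fixed parameters $C_0$ and $A_0$. Each $\D_k$ is a finite partition of $E$, these partitions are nested, and $\D_0=\{E\}$. A cell $Q\in\D_k$ has generation $j(Q)=k$ and size $\ell(Q)=\ell_k:=A_0^{-k}$. An inclusion $P\subset Q$ between cells includes the requirement $j(P)\ge j(Q)$. Each cell has a ball $B(Q)$, with centre $z_Q\in E$ and radius between $\ell(Q)$ and $C_0\ell(Q)$, such that
\[
E\cap B(Q)\subset Q\subset B_Q:=28B(Q).
\]
The cells have small boundaries: for $i\ge j(Q)$, the set $\partial_iQ=\{x\in Q:\dist(x,E\setminus Q)<\ell_i\}$ satisfies
\begin{equation}\label{eq:small}
\mu(\partial_iQ)\lesssim(\ell_i/\ell(Q))^{1/2}\,\mu(90B(Q)).
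\end{equation}
A cell is \emph{doubling} if $\mu(100B(Q))\le C_0\,\mu(B(Q))$.

Let $\Top$ be a family of cells that contains the cell of generation $0$. For $R\in\Top$, the family $\Stop(R)$ consists of the maximal cells of $\Top$ among the proper descendants of $R$. The family $\Tree(R)$ consists of the cells contained in $R$ and in no cell of $\Stop(R)$. The trees partition $\D$. We put
\[
\Good(R)=R\setminus\bigcup_{P\in\Stop(R)}P,\qquad\theta_R=\frac{\mu(B_R)}{r(B_R)^n}.
\]
The following is the corona decomposition of Azzam and Tolsa \cite[Lemma 7.2]{AT}, in the form given in \cite[Section 4]{GS}.

\begin{other}\label{th:corona}
There is such a family $\Top$, made of doubling cells, with
\[
\mathsf S:=\sum_{R\in\Top}\theta_R^2\,\mu(R)\lesssim c_0^2\|\mu\|+\E(\mu).
\]
Moreover, for each $R\in\Top$ there is a bi-Lipschitz image $\Gamma_R$ of $\R^n$, with uniformly bounded constant, such that:
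\begin{enumerate}
\item $\mu(\Good(R)\setminus\Gamma_R)=0$;
\item for each $P\in\Stop(R)$ there is a cell $\tilde P$ with $P\subset\tilde P\subset R$, $2B_{\tilde P}\cap\Gamma_R\neq\emptyset$ and
\[
\int_{2B_{\tilde P}\setminus P}\frac{d\mu(y)}{|y-z_P|^n}\lesssim\theta_R;
\]
\item $\mu(1.1B_Q)\lesssim\theta_R\,\ell(Q)^n$ for all $Q\in\Tree(R)$.
\end{enumerate}
\end{other}

\section{The main lemmas}

\begin{lemma}\label{le:graph}
The kernels of Theorem \ref{th:main} have property \textup{(G)}. If $n=1$ and $K$ is odd, homogeneous and has property \textup{(C)}, then $K$ is a Calder\'on-Zygmund kernel with property \textup{(G)}.
\end{lemma}

\begin{lemma}\label{le:transfer}
Let $K$ be an odd Calder\'on-Zygmund kernel with property \textup{(G)}. If $\mu$ has compact support and polynomial growth with constant $c_0$, then
\[
\sup_{\eps>0}\|T_\eps\mu\|^2_{L^2(\mu)}\le C(K)\big(c_0^2\|\mu\|+\E(\mu)\big).
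\]
\end{lemma}

\begin{lemma}\label{le:nec}
Let $K$ be odd, continuous and homogeneous, with property \textup{(G)}. Then the function
\[
K^\flat(s)=\int_{\R^{n-1}}K(s,z)\,dz,\qquad s\in\R^{m+1}\setminus\{0\},
\]
has property \textup{(C)}. Here $K^\flat=K$ if $n=1$.
\end{lemma}

Suppose that $\mu$ has polynomial growth and satisfies \eqref{eq:H}. Given a cube $Q$, apply Lemma \ref{le:transfer} to $\mu|_Q$, and apply \eqref{eq:H} to a ball of comparable size that contains $Q$. This gives the testing condition of Theorem \ref{th:T1}. Therefore
\begin{equation}\label{eq:GtoA}
\text{every odd Calder\'on-Zygmund kernel with property (G) is admissible.}
\end{equation}
Theorem \ref{th:main} follows from \eqref{eq:GtoA} and Lemma \ref{le:graph}.

\section{The estimate on the real line}

Let $A\colon\R\to\R^l$ be $L$-Lipschitz, with $L>0$, and put $s(x,y)=(A(x)-A(y))/(x-y)$. For a bounded Borel function $F$ on $(0,\infty)\times\R^l$, define
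\[
S_\eps f(x)=\int_{|x-y|>\eps}\frac{F(|x-y|,s(x,y))}{x-y}\,f(y)\,dy .
\]
The kernel of this operator is antisymmetric.

\begin{lemma}\label{le:line}
Let $U\colon\R^l\to[0,\infty)$ be convex, with $U(0)=0$. Suppose that
\[
|F(r,s)-F(r,t)|^2\le\Delta_U(s,t)\qquad\text{for }r>0\text{ and }|s|,|t|\le L.
\]
Then, for every interval $I$ and every $\eps>0$,
\[
\int_I|S_\eps\chi_I|^2\,dx\le C\Big(\|F\|_\infty^2+\sup_{|s|\le L}U(s)\Big)|I|,
\]
where $C$ is an absolute constant.
\end{lemma}

\begin{proof}
We may assume $\eps<|I|$. Put
\[
a=\chi_IA',\qquad G_r=F(r,a_r)-F(r,0),\qquad u(x)=\int_\eps^{|I|}\big[G_r(x-r)-G_r(x)\big]\frac{dr}r .
\]
Thus $u(x)$ is the integral over $\eps<|x-y|<|I|$ of the kernel associated with a primitive of $a$. This kernel agrees with that of $S_\eps$ on $I\times I$. Hence, for $x\in I$,
\[
|S_\eps\chi_I(x)-u(x)|\le2\|F\|_\infty\log\frac{|I|}{\dist(x,\partial I)} .
\]
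So it suffices to prove that $\|u\|_2^2\lesssim\Phi_0$, where $\Phi_0=\int U(a)\,dx$.

We have $\widehat u(\xi)=\int_\eps^{|I|}(e^{-ir\xi}-1)\widehat{G_r}(\xi)\,\frac{dr}r$. Let $c=\int_0^\infty|e^{i\lambda}-1|^2\lambda^{-3/2}\,d\lambda<\infty$. The Cauchy-Schwarz inequality and a change of variables give
\[
|\widehat u(\xi)|^2\le c\int_0^\infty|r\xi|^{1/2}|\widehat{G_r}(\xi)|^2\frac{dr}r
=\int_0^\infty\!\!\int_0^\infty|e^{i\lambda r\xi}-1|^2|\widehat{G_r}(\xi)|^2\,\frac{dr}r\,\frac{d\lambda}{\lambda^{3/2}} .
\]
By Plancherel's theorem,
\begin{equation}\label{eq:planch}
\|u\|_2^2\le\int_0^\infty D(\lambda)\frac{d\lambda}{\lambda^{3/2}},\qquad\text{where}\quad D(\lambda)=\int_0^\infty\|G_r(\cdot+\lambda r)-G_r\|_2^2\,\frac{dr}r .
\end{equation}

To estimate $D(\lambda)$, observe that if $b=(p+\lambda q)/(1+\lambda)$, then
\begin{equation}\label{eq:jensen}
\Delta_U(p,b)\le U(p)+\lambda U(q)-(1+\lambda)U(b).
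\end{equation}
Indeed, neither side changes if we subtract from $U$ a supporting affine function at $b$. After doing so, $U\ge0=U(b)$, and $U(p)$ lies between the two sides.

We use \eqref{eq:jensen} with $b=a_{(1+\lambda)r}(x)$, first for $(p,q)=(a_r(x),a_{\lambda r}(x+r))$ and then for $(p,q)=(a_r(x+\lambda r),a_{\lambda r}(x))$. Put $\Phi(r)=\int U(a_r)\,dx$. Comparing both $F(r,a_r(x))$ and $F(r,a_r(x+\lambda r))$ with $F(r,b)$ and integrating in $x$, we get
\[
\|G_r(\cdot+\lambda r)-G_r\|_2^2\le4\big[\Phi(r)-\Phi((1+\lambda)r)\big]+4\lambda\big[\Phi(\lambda r)-\Phi((1+\lambda)r)\big].
\]
By Jensen's inequality, $0\le\Phi\le\Phi_0$. So, for $0<\alpha<\alpha'$ and $0<r_1<r_2$,
\[
\int_{r_1}^{r_2}\big[\Phi(\alpha r)-\Phi(\alpha'r)\big]\frac{dr}r=\int_{\alpha r_1}^{\alpha'r_1}\Phi(r)\frac{dr}r-\int_{\alpha r_2}^{\alpha'r_2}\Phi(r)\frac{dr}r\le\Phi_0\log\frac{\alpha'}\alpha .
\]
It follows that
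\[
D(\lambda)\le4\Phi_0\big[\log(1+\lambda)+\lambda\log(1+1/\lambda)\big].
\]
The right-hand side is integrable against $\lambda^{-3/2}d\lambda$, so \eqref{eq:planch} completes the proof.
\end{proof}

\begin{lemma}\label{le:cases}
The following bounds for the norm of $S_\eps$ in $L^2(\R)$ hold uniformly in $\eps$.
\begin{enumerate}
\item If $|F|\le\Lambda$ and $|F(r,s)-F(r',s')|\le\Lambda(|\log(r/r')|+|s-s'|)$, then $\|S_\eps\|\le C(L)\Lambda$.
\item If $F=F(s)$ satisfies $|F(s)-F(t)|^2\le\Delta_U(s,t)$, where $U$ is convex on $\R^l$ and $\Lambda$-Lipschitz on $\{|s|\le L\}$, then $\|S_\eps\|\lesssim\|F\|_\infty+(L\Lambda)^{1/2}$.
\item If $l=1$ and $F=F(s)$ is locally absolutely continuous, then $\|S_\eps\|\lesssim\|F\|_\infty+L^{1/2}\|F'\|_2$.
\end{enumerate}
\end{lemma}

\begin{proof}
We have $|s(x,y)-s(x',y)|\le2L|x-x'|/|x-y|$. In case (1) the kernel is therefore a Calder\'on-Zygmund kernel with $\delta=1$. Apply Lemma \ref{le:line} with $U(s)=2\Lambda^2|s|^2$, and then Theorem \ref{th:T1}.

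In case (2), $|F(s)-F(t)|^2\le\Lambda|s-t|$ for $|s|,|t|\le L$. So the kernel has exponent $\delta=1/2$ and constant $O(\|F\|_\infty+(L\Lambda)^{1/2})$. After subtracting a supporting affine function at $0$, we have $U(0)=0\le U$ and $U(s)\le2L\Lambda$ for $|s|\le L$. Apply Lemma \ref{le:line} and Theorem \ref{th:T1} again.

In case (3), let $M$ be the non-centred Hardy-Littlewood operator, and define $U$ by $U''=4(MF')^2$ and $U(0)=U'(0)=0$. Then $\|U'\|_\infty\lesssim\|F'\|_2^2$. For $t<\tau<s$ we have $MF'(\tau)\ge|F(s)-F(t)|/(s-t)$, and so
\[
\Delta_U(s,t)=\int_t^s\min(\tau-t,s-\tau)\,U''(\tau)\,d\tau\ge|F(s)-F(t)|^2 .
\]
Thus (2) applies.
\end{proof}

For $F(s)=(1+is)^{-1}$, part (3) recovers Murai's bound $C(1+L)^{1/2}$ for the Cauchy integral on a Lipschitz graph, which is sharp \cite{Mu,Da1}.

\section{The proof of Lemma \ref{le:graph}}

\subsection{The kernels of Theorem \ref{th:main}}
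Hypotheses (a) and (b) are invariant under rotations, so let $\Gamma$ be the graph of an $L$-Lipschitz map $A\colon\R^n\to\R^m$. The measure $\H^n|_\Gamma$ is comparable to the image of Lebesgue measure. We may truncate at $|x-y|>\eps$ in $\R^n$, because the error is dominated by convolution with $c_K|x|^{-n}\chi_{\{\eps/(1+L)\le|x|\le\eps\}}$, whose integral does not depend on $\eps$.

We use the method of rotations. Put $F_e(r,s)=r^nK(re,rs)$ for $e\in\Sp^{n-1}$. Since $K$ is odd,
\[
\int_{|x-y|>\eps}K(x-y,A(x)-A(y))f(y)\,dy=\frac12\int_{\Sp^{n-1}}\int_{|t|>\eps}F_e\Big(|t|,\frac{A(x)-A(x-te)}t\Big)f(x-te)\,\frac{dt}t\,de .
\]
On each line parallel to $e$, the inner integral is an operator $S_\eps$ as in Section 5. By the theorems of Fubini and Minkowski, it suffices to bound its norm, uniformly in the line, by an integrable function of $e$. In case (a), this follows from Lemma \ref{le:cases}(1) with $\Lambda\lesssim c_K$.

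In case (b), $F_e(r,s)=K(e,s)$. We may replace this function by $G_e(s)=\chi(s)K(e,s)$, where $\chi\in\mathcal C_c^\infty(\R^m)$ equals $1$ for $|s|\le L$. The map $(e,s)\mapsto(e,s)/|(e,s)|$ is a diffeomorphism of $\Sp^{n-1}\times\R^m$ onto an open subset of $\Sp^{d-1}$. Therefore
\begin{equation}\label{eq:slices}
\int_{\Sp^{n-1}}\|G_e\|^2_{H^{(m+1)/2}(\R^m)}\,de\le C(L)\|K\|^2_{H^{(m+1)/2}(\Sp^{d-1})}.
\end{equation}
Let $G\in H^{(m+1)/2}(\R^m)$ be real and continuous. Then $\|\widehat G\|_1\lesssim\|G\|_{H^{(m+1)/2}}$, and Fourier inversion in polar coordinates gives
\[
G(s)=\int_{\Sp^{m-1}}g_v(v\cdot s)\,dv,\qquad g_v(t)=(2\pi)^{-m}\operatorname{Re}\int_0^\infty\widehat G(\tau v)e^{i\tau t}\tau^{m-1}\,d\tau .
\]
By Plancherel's theorem in the variable $t$,
\[
\int_{\Sp^{m-1}}\big(\|g_v\|_\infty+\|g_v'\|_2\big)\,dv\lesssim\|\widehat G\|_1+\Big(\int|\widehat G(\xi)|^2|\xi|^{m+1}d\xi\Big)^{1/2}\lesssim\|G\|_{H^{(m+1)/2}} .
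\]
Apply Lemma \ref{le:cases}(3) to $g_v$ and the scalar function $v\cdot A$, and integrate in $v$. The operator associated with $G$ then has norm at most $C(L)\|G\|_{H^{(m+1)/2}}$. Together with \eqref{eq:slices}, this proves (G).

\subsection{Kernels with property (C)}
Let $n=1$. Convex functions are locally Lipschitz, so \eqref{eq:C} and homogeneity give \eqref{eq:CZ} with $\delta=1/2$.

Take $\chi\in\mathcal C_c^\infty(\R^d\setminus\{0\})$ equal to $1$ for $1\le|s|\le1+L$, and let $F=\chi K$. Cover $\supp\chi$ by finitely many balls $V_i$, with $0\notin\overline{V_i}$, on which \eqref{eq:C} holds with a Lipschitz convex function $U_i$. Extend each $U_i$ to $\R^d$ as the supremum of its supporting affine functions. There is $\eta>0$ such that any two points $s,t$ with $s\in\supp\chi$ and $|s-t|<\eta$ lie in a common $V_i$. For such points,
\[
|F(s)-F(t)|^2\lesssim\Delta_{U_i}(s,t)+|s-t|^2 .
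\]
For $|s-t|\ge\eta$ we have $|F(s)-F(t)|^2\lesssim|s-t|^2$. Hence $|F(s)-F(t)|^2\le\Delta_U(s,t)$ on all of $\R^d$, with $U(s)=C\sum_iU_i(s)+C|s|^2$.

An $L$-Lipschitz graph has a parametrization $\gamma\colon\R\to\R^d$ whose difference quotients satisfy $1\le|s(x,y)|\le1+L$. Then $K(\gamma(x)-\gamma(y))=F(s(x,y))/(x-y)$, and Lemma \ref{le:cases}(2), applied to $\gamma$, gives (G). \qed

\section{Decomposition of $T\mu$ with respect to the corona decomposition}

We begin the proof of Lemma \ref{le:transfer}. In Sections 7--9, the constants may depend on $c_K$, $\delta$ and the bounds in (G). These are unchanged when $K$ is replaced by $t^nK(t\,\cdot)$. After a dilation, we may thus assume that $\diam(\supp\mu)\le1/2$ and use the notation of Section 3.

Fix a smooth radial function $0\le\psi\le1$, supported in $B(0,1)$ and equal to $1$ on $B(0,1/2)$. Put
\[
K^\eps=(1-\psi(\cdot/\eps))K,\qquad T^\eps\nu=K^\eps*\nu .
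\]
The kernels $K^\eps$ satisfy \eqref{eq:CZ} uniformly in $\eps$, and $|K^\eps(x)|\lesssim(\eps+|x|)^{-n}$. If $\ell_{N+1}<\eps\le\ell_N$, then $|T_\eps\mu-T^{\ell_N}\mu|\lesssim c_0$. So, by Theorem \ref{th:corona}, it suffices to prove that
\begin{equation}\label{eq:goal}
\|T^{\ell_N}\mu\|^2_{L^2(\mu)}\lesssim\mathsf S\qquad\text{for all }N\ge0 .
\end{equation}

The kernel $K_i=K^{\ell_{i+1}}-K^{\ell_i}$ is odd and supported in $B(0,\ell_i)$, and it satisfies
\begin{equation}\label{eq:Ki}
|K_i|\lesssim\ell_i^{-n},\qquad|K_i(x)-K_i(x')|\lesssim\ell_i^{-n}\big(|x-x'|/\ell_i\big)^\delta .
\end{equation}
Write $\vartheta_i(x)=\theta_\mu(x,\ell_i)$. If $x\in Q\in\D_i$, then $B(x,\ell_i)\subset1.1B_Q$. Hence Theorem \ref{th:corona}(3) gives
\begin{equation}\label{eq:dens}
\vartheta_i(x)\lesssim\theta_R\qquad\text{if }x\in Q\in\Tree(R)\cap\D_i .
\end{equation}
On $E$ we have $T^{\ell_0}\mu=0$, and so
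\[
T^{\ell_N}\mu=\sum_{R\in\Top}f_R,\qquad f_R=\sum_{Q\in\Tree(R),\ j(Q)<N}\chi_Q\,(K_{j(Q)}*\mu).
\]
Only finitely many terms are non-zero. Expanding the square, we obtain
\begin{equation}\label{eq:split}
\|T^{\ell_N}\mu\|^2_{L^2(\mu)}=\sum_{R\in\Top}\|f_R\|^2_{L^2(\mu)}+2\,\ND,\qquad
\ND=\sum_{R\in\Top}\ \sum_{P\in\Stop(R)}\ \sum_{j(P)\le i<N}\int_Pf_R\,(K_i*\mu)\,d\mu .
\end{equation}

\section{The estimate of $\sum_{R\in\Top}\|f_R\|^2_{L^2(\mu)}$}

\subsection{Sweeping a measure onto a surface}

\begin{lemma}\label{le:sweep}
Let $\Gamma$ be a bi-Lipschitz image of $\R^n$, and let $\rho\ge\dist(\cdot,\Gamma)$ be a $1$-Lipschitz function on $\R^d$. Let $\nu$ be a finite measure with $\nu(B(x,r))\le\theta r^n$ whenever $r>\rho(x)$. Put $T^\#\tau(x)=\sup_{\eps>\rho(x)}|T^\eps\tau(x)|$. Then
\[
\|T^\#\nu\|_{L^2(\nu)}\lesssim\theta\,\|\nu\|^{1/2},
\]
with a constant that also depends on the bi-Lipschitz constant of $\Gamma$.
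\end{lemma}

\begin{proof}
Let $\sigma=\H^n|_\Gamma$. If $\rho(y)>0$, then $\sigma(B(y,2\rho(y)))\approx\rho(y)^n$, and we let $\pi_y$ be the normalized restriction of $\sigma$ to this ball. If $\rho(y)=0$, we let $\pi_y=\delta_y$. Put $\Pi g(y)=\int g\,d\pi_y$. We claim that
\begin{equation}\label{eq:Pi}
\|\Pi g\|_{L^p(\nu)}\lesssim\theta^{1/p}\|g\|_{L^p(\sigma)},\qquad1<p<\infty .
\end{equation}
The set $\{\rho=0\}$ lies in $\Gamma$, and on it $\nu\lesssim\theta\sigma$ by the growth assumption. This proves the claim on that set. If $\rho(y)>0$ and $|\Pi g(y)|>t$, then
\[
\nu(B(y,10\rho(y)))\lesssim\theta\rho(y)^n\lesssim\frac\theta t\int_{B(y,2\rho(y))}|g|\,d\sigma .
\]
The $5r$-covering theorem now gives a weak $(1,1)$ bound with constant $O(\theta)$. Interpolation with the trivial $L^\infty$ bound proves \eqref{eq:Pi}.

If $\eps>\rho(x)$ and $x'\in\supp\pi_x$, then $|x-x'|\le2\eps$, and so
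\[
|K^\eps(x-y)-K^\eps(x'-y)|\lesssim\frac{\eps^\delta}{(\eps+|x'-y|)^{n+\delta}} .
\]
Averaging in $x'$ gives $T^\#(g\sigma)\lesssim\Pi\big(T_*(g\sigma)+M_\sigma g\big)$. By \eqref{eq:Pi} and parts (3) and (1) of Theorem \ref{th:BP},
\begin{equation}\label{eq:Tsharp}
\|T^\#(g\sigma)\|_{L^p(\nu)}\lesssim\theta^{1/p}\|g\|_{L^p(\sigma)},\qquad1<p<\infty .
\end{equation}

By duality, \eqref{eq:Pi} shows that $\int\pi_y\,d\nu(y)=h\sigma$ with $\|h\|_{L^2(\sigma)}\lesssim\theta^{1/2}\|\nu\|^{1/2}$. We have
\[
T^\#\nu\le T^\#(h\sigma)+\int_{\{\rho>0\}}T^\#(\delta_y-\pi_y)\,d\nu(y).
\]
The first term satisfies the required bound by \eqref{eq:Tsharp}. To estimate the second, let $0\le g\in L^2(\nu)$ and fix $y$ with $\rho(y)>0$. If $|x-y|\ge4\rho(y)$, then
\[
T^\#(\delta_y-\pi_y)(x)\lesssim\frac{\rho(y)^\delta}{|x-y|^{n+\delta}} .
\]
For the remaining $x$ we use $T^\#\delta_y(x)\lesssim(\rho(x)+|x-y|)^{-n}\le\rho(y)^{-n}$, together with the bound
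\[
\|T^\#\pi_y\|_{L^3(\nu)}\lesssim\theta^{1/3}\rho(y)^{-2n/3},
\]
which follows from \eqref{eq:Tsharp}. Splitting into annuli and using H\"older's inequality, we find
\[
\int T^\#(\delta_y-\pi_y)\,g\,d\nu\lesssim\theta M_\nu g(y)+\theta^{1/3}\rho(y)^{-2n/3}\Big(\int_{B(y,4\rho(y))}g^{3/2}d\nu\Big)^{2/3}\lesssim\theta\,\big[M_\nu(g^{3/2})(y)\big]^{2/3}.
\]
Since $M_\nu$ is bounded in $L^{4/3}(\nu)$, the integral of the right-hand side against $d\nu(y)$ is $O(\theta\|\nu\|^{1/2}\|g\|_{L^2(\nu)})$. The lemma follows by duality.
\end{proof}

\subsection{The estimate on one tree}

\begin{lemma}\label{le:diag}
For every $R\in\Top$, $\|f_R\|^2_{L^2(\mu)}\lesssim\theta_R^2\,\mu(R)$.
\end{lemma}

\begin{proof}
We may assume $j(R)<N$. Let $\nu=\mu|_{2B_R}$. As $R$ is doubling, $\|\nu\|\lesssim\mu(R)\lesssim\theta_R\ell(R)^n$. Put
\[
d_R(x)=\inf_{Q\in\Tree(R)}\big[\dist(x,Q)+\ell(Q)\big],\qquad\rho=\max\big(d_R,\dist(\cdot,\Gamma_R)\big).
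\]
If $r>d_R(x)$, there are $Q\in\Tree(R)$ and $x'\in Q$ with $\ell(Q)<r$ and $B(x,r)\subset B(x',2r)$. If $2r\le\ell(R)$, apply \eqref{eq:dens} to an ancestor of $Q$ whose size is at least $2r$ and comparable to $r$. Otherwise use the bound for $\|\nu\|$. In both cases,
\begin{equation}\label{eq:growth}
\nu(B(x,r))\lesssim\theta_Rr^n\qquad\text{for }r>d_R(x).
\end{equation}
Thus Lemma \ref{le:sweep} applies with $\theta\approx\theta_R$. It remains to show that $|f_R|\le T^\#\nu+C\theta_R$ at $\mu$-almost every point of $R$.

For $x\in R$ we have $f_R(x)=T^{\eps(x)}\nu(x)-T^{\ell(R)}\nu(x)$. Here $\eps(x)=\ell_N$ if $x\in\Good(R)$, and $\eps(x)=\max(\ell_N,\ell(P))$ if $x\in P\in\Stop(R)$. The term $T^{\ell(R)}\nu(x)$ is $O(\theta_R)$, so we are done if $\eps(x)>\rho(x)$. This covers $\mu$-almost every point of $\Good(R)$, since $\rho=0$ there by Theorem \ref{th:corona}(1).

Suppose then that $x\in P\in\Stop(R)$ and $\eps(x)\le\rho(x)$. We have $d_R(x)\le A_0\ell(P)$ and $\rho(x)\lesssim\ell(\tilde P)$. Hence
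\[
|T^{\eps(x)}\nu(x)|\le|T^{2\rho(x)}\nu(x)|+C\int_{\ell(P)/2\le|x-y|\le C\ell(\tilde P)}\frac{d\nu(y)}{|x-y|^n}.
\]
The first term is at most $T^\#\nu(x)$. In the integral, the regions $|x-y|\le2r(B_P)$ and $|x-y|\ge\ell(\tilde P)$ contribute $O(\theta_R)$ by \eqref{eq:growth}. In the remaining region, $y\in2B_{\tilde P}\setminus P$ and $|y-z_P|\le2|x-y|$. So this region contributes $O(\theta_R)$ by Theorem \ref{th:corona}(2).
\end{proof}

\section{The estimate of $\ND$}

\begin{lemma}\label{le:ND}
$|\ND|\lesssim\mathsf S$.
\end{lemma}

\begin{proof}
Fix $R\in\Top$, $P\in\Stop(R)$ and $j(P)\le i<N$. On $P$ we have $f_R=\sum_{k=j(R)}^{j(P)-1}K_k*\mu$. By \eqref{eq:Ki} and \eqref{eq:dens},
\begin{equation}\label{eq:holder}
|f_R(x)-f_R(y)|\lesssim\theta_R\big(|x-y|/\ell(P)\big)^\delta\qquad\text{for }x,y\in P.
\end{equation}
In particular, $\sup_P|f_R|\lesssim b_P$, where $b_P=\theta_R+\inf_P|f_R|$. Since $K_i$ is odd,
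\begin{align*}
\int_Pf_R\,(K_i*\mu)\,d\mu&=\frac12\int_P\int_PK_i(x-y)\big[f_R(x)-f_R(y)\big]\,d\mu(y)\,d\mu(x)\\
&\qquad+\int_{\partial_iP}f_R(x)\int_{E\setminus P}K_i(x-y)\,d\mu(y)\,d\mu(x).
\end{align*}
By \eqref{eq:holder}, the first term is $O\big(\theta_R(\ell_i/\ell(P))^\delta\int_P\vartheta_i\,d\mu\big)$. The second is $O\big(b_P\int_{\partial_iP}\vartheta_i\,d\mu\big)$. As $P$ is doubling, \eqref{eq:small} and the Cauchy-Schwarz inequality give
\[
\Big|\int_Pf_R\,(K_i*\mu)\,d\mu\Big|\lesssim A_0^{-\alpha(i-j(P))}\,b_P\,\mu(P)^{1/2}\Big(\int_P\vartheta_i^2\,d\mu\Big)^{1/2},\qquad\alpha=\min(\delta,1/4).
\]
Each cell of $\Top$ belongs to at most one family $\Stop(R)$. Another application of the Cauchy-Schwarz inequality therefore yields
\[
|\ND|^2\lesssim\Big(\sum_{R\in\Top}\sum_{P\in\Stop(R)}b_P^2\,\mu(P)\Big)\int\sum_{P\in\Top,\ P\ni x}\ \sum_{i\ge j(P)}A_0^{-\alpha(i-j(P))}\vartheta_i(x)^2\,d\mu(x).
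\]
The first factor is $O(\mathsf S)$ by Lemma \ref{le:diag}. In the second, let $R'$ be the cell of $\Top$ whose tree contains the cell of generation $i$ that contains $x$. Then $j(P)\le j(R')\le i$, and $\vartheta_i(x)\lesssim\theta_{R'}$. So the integrand is at most
\[
C\sum_{R'\in\Top,\ R'\ni x}\theta_{R'}^2\sum_{j\le j(R')}\ \sum_{i\ge j(R')}A_0^{-\alpha(i-j)}\lesssim\sum_{R'\in\Top}\theta_{R'}^2\,\chi_{R'}(x).
\]
Its integral is $O(\mathsf S)$ as well.
\end{proof}

Lemmas \ref{le:diag} and \ref{le:ND}, together with \eqref{eq:split}, prove \eqref{eq:goal}. This completes the proof of Lemma \ref{le:transfer}.

\section{The proof of Lemma \ref{le:nec}}

\subsection{Reduction to the real line}
The function $K^\flat$ is continuous and satisfies $K^\flat(ts)=K^\flat(s)/t$ for all real $t\ne0$. Fix $p_0\in\R^{m+1}\setminus\{0\}$ and let $V=B(p_0,|p_0|/4)$. Given a measurable function $a\colon\R\to2V$, let $\gamma$ be a primitive of $a$, and put $s(x,y)=(\gamma(x)-\gamma(y))/(x-y)$. The set $\gamma(\R)\times\R^{n-1}$ is a $3$-Lipschitz graph. Its surface measure is comparable to the image of $dx\,dz$, with constants that do not depend on $a$.

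Let $\varphi,g\in\mathcal C_c^\infty(\R)$. We test (G) on the functions $\varphi(x)\chi_{[-t,t]^{n-1}}(z)$ and $g(x)\chi_{[-t,t]^{n-1}}(z)$, divide by $(2t)^{n-1}$, and symmetrize using the oddness of $K$. Note that
\[
|\varphi(y)g(x)-\varphi(x)g(y)|\lesssim|x-y|,\qquad\int|K(\gamma(x)-\gamma(y),z)|\,dz\lesssim|x-y|^{-1}.
\]
By dominated convergence we may let $\eps\to0$ and $t\to\infty$. For $F=K^\flat$ we obtain
\begin{equation}\label{eq:form}
\Big|\iint F(s(x,y))\,\frac{\varphi(y)g(x)-\varphi(x)g(y)}{x-y}\,dx\,dy\Big|\le\Lambda\|\varphi\|_2\|g\|_2 ,
\end{equation}
where $\Lambda\ge\sup_{2V}|K^\flat|$ is independent of $a$.

Adding a constant to $a$ amounts to translating $F$. So, for functions $a$ with values in $V$, \eqref{eq:form} holds with the same $\Lambda$ when $F$ is any mollification of $K^\flat$ at a scale smaller than $|p_0|/4$. Fix such an $F$. It is smooth on $\overline V$, and $|F|\le\Lambda$ there. We shall construct a convex function $U$ on $V$ such that
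\begin{equation}\label{eq:want}
|U|\le C\Lambda^2,\qquad|F(s)-F(t)|^2\le C\Delta_U(s,t)\quad\text{for }s,t\in V,
\end{equation}
with an absolute constant $C$. This proves the lemma, because a uniformly bounded sequence of convex functions on $V$ has a pointwise convergent subsequence.

\subsection{Martingales at separated scales}
Let $w$ be the $2$-periodic function equal to $1$ on $[0,1)$ and to $-1$ on $[1,2)$. For $p\pm v\in V$, define
\[
\Psi_{p,v}(x)=\int_0^\infty\big[F(p+v\,w_r(x-r))-F(p+v\,w_r(x))\big]\frac{dr}r,\qquad\Q(p,v)=\frac12\int_0^2|\Psi_{p,v}|^2\,dx .
\]
We have $|w_r|\le\min(1,1/r)$, and the integrand vanishes for $r<\dist(x,\Z)$. So the integral converges absolutely and has at most logarithmic singularities on $\Z$. The function $\Psi_{p,v}$ is $2$-periodic and, by Fubini's theorem, has mean zero.

A \emph{dyadic martingale in $V$} is a finite sequence $M_0,\dots,M_N$ with values in $V$, where $M_0$ is constant and
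\[
M_k=M_{k-1}+\eps_k\,v_k(\eps_1,\dots,\eps_{k-1}),
\]
the $\eps_k$ being independent symmetric signs.

\begin{lemma}\label{le:mart}
Every dyadic martingale in $V$ satisfies $\mathbb E\sum_{k=1}^N\Q(M_{k-1},v_k)\le C\Lambda^2$, with $C$ absolute.
\end{lemma}

\begin{proof}
Let $q$ be a large even integer. The functions $\eps_k(x)=w(q^kx)$, $k\ge1$, are independent symmetric signs on $(0,1)$. They turn the $M_k$ and $v_k$ into step functions on $\R$. Take $a=M_N$ and put
\[
u(x)=\int_0^1\big[F(a_r(x-r))-F(a_r(x))\big]\frac{dr}r .
\]
Apply \eqref{eq:form} with $g\in\mathcal C_c^\infty(0,1)$ and a fixed $\varphi$ equal to $1$ on $[-1,2]$. The double integral equals $2\int g\,(u+O(\Lambda))\,dx$. Hence $\|u\|_{L^2(0,1)}\le C\Lambda$, with $C$ absolute.

Put $u_k(x)=\Psi_{M_{k-1}(x),v_k(x)}(q^kx)$. We claim that
\begin{equation}\label{eq:sep}
\Big\|u-\sum_{k=1}^Nu_k\Big\|_{L^2(0,1)}\to0\qquad\text{as }q\to\infty .
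\end{equation}
In proving this, the constants may depend on $F$ and on the martingale, but not on $q$. The function $M_N-M_k$ has mean zero on every interval of the grid $2q^{-k-1}\Z$. Therefore
\begin{equation}\label{eq:avg}
|a_r-(M_k)_r|\lesssim q^{-k-1}/r .
\end{equation}
We split the integral defining $u$ into three kinds of ranges.

For $q^{-1/2}<r<1$, we use \eqref{eq:avg} with $k=0$. This range contributes $O(q^{-1/2})$.

For $r<q^{-N-1/2}$, the integrand vanishes when $r<\dist(x,q^{-N}\Z)$. So this range contributes at most $C\log^+\big(q^{-N-1/2}/\dist(x,q^{-N}\Z)\big)$, which tends to $0$ in $L^2(0,1)$.

Finally, let $q^{-k-1/2}<r<q^{-k+1/2}$ with $1\le k\le N$. If $\dist(x,q^{-k+1}\Z)>q^{-k+1/2}$, then $M_{k-1}$ and $v_k$ are constant on $[x-r,x+r]$. By \eqref{eq:avg}, this range then contributes, up to an error $O(q^{-1/2}\log q)$, the integral defining $u_k(x)$ restricted to $(q^{-1/2},q^{1/2})$. The other points $x$ form a subset of $(0,1)$ of measure $O(q^{-1/2})$, on which both integrals are $O(\log q)$. Only finitely many pairs $(p,v)$ occur, and for each of them the restricted integral tends to $\Psi_{p,v}$ in $L^2(0,2)$. This proves \eqref{eq:sep}.

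The function $u_k$ has mean zero on each interval of the grid $2q^{-k}\Z$, and
\[
\|u_k\|^2_{L^2(0,1)}=\mathbb E\,\Q(M_{k-1},v_k).
\]
Each $\Psi_{p,v}$ is the limit in $L^2(0,2)$ of its averages over the intervals of the grid $2q^{-1}\Z$. So $u_j$ is within $o(1)$ in $L^2(0,1)$ of a function that is constant on the intervals of the grid $2q^{-j-1}\Z$. Such a function is orthogonal to $u_k$ for $k>j$. Thus the $u_k$ are asymptotically orthogonal, and the lemma follows from \eqref{eq:sep}.
\end{proof}

\subsection{The convex function}
For $p\in V$, let $-U(p)$ be the supremum of $\mathbb E\sum_k\Q(M_{k-1},v_k)$ over the dyadic martingales in $V$ with $M_0=p$. By Lemma \ref{le:mart}, $|U|\le C\Lambda^2$. Taking a first step $\pm v$ and continuing with almost optimal martingales, we obtain
\begin{equation}\label{eq:bell}
2\Q(p,v)\le U(p+v)+U(p-v)-2U(p)\qquad\text{if }p\pm v\in V.
\end{equation}
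So $U$ is bounded and midpoint convex, and hence convex.

Fix $p$ and $v$ with $p\pm v\in V$, and put
\[
\Delta=\Delta_U(p+v,p-v),\qquad f(t)=F(p+tv)-F(p),\qquad\mathsf I=\int_{-1}^1(1-|t|)\,|f'(t)|^2\,dt .
\]
We first show that $\mathsf I\lesssim\Delta$. Let
\[
\Psi^0(x)=\int_0^\infty\big[w_r(x-r)-w_r(x)\big]\frac{dr}r,\qquad c_*=\frac12\int_0^2|\Psi^0|^2dx .
\]
For small $x>0$, the bracket vanishes for $r<x$ and equals $2x/r-2$ for $x<r<1-x$. Hence $\Psi^0(x)=2\log x+O(1)$, and $c_*>0$. Taylor's formula gives
\[
\Q(p+tv,hv)=c_*h^2|f'(t)|^2+O(h^3),
\]
uniformly for $|t|+h\le1$. Take $h=1/k$, apply \eqref{eq:bell} to the pairs $(p+jhv,hv)$ with $|j|<k$, and add the inequalities with weights $k-|j|$. The right-hand sides add up to $\Delta$. Letting $k\to\infty$, we get $2c_*\mathsf I\le\Delta$.

Next we estimate $f(1)$. For $1/5<x<1/4$, we have $w_r(x-r)=1$ if $r\le x$, and $w_r(x)=1$ if $r\le1-x$. Therefore
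\begin{equation}\label{eq:corner}
\Psi_{p,v}(x)=-f(1)\log\frac{1-x}x+\int_x^\infty f(w_r(x-r))\frac{dr}r-\int_{1-x}^\infty f(w_r(x))\frac{dr}r .
\end{equation}
Since $f(0)=0$, the Cauchy-Schwarz inequality gives
\[
|f(t)|^2\le\mathsf I\,\log\frac1{1-|t|},\qquad|t|<1 .
\]
In the first integral of \eqref{eq:corner}, $1-|w_r(x-r)|\gtrsim r-x$ for $r\le2$, while $|w_r|\le1/r$ for $r\ge2$. So that integral is $O(\mathsf I^{1/2})$, with an absolute constant. The same holds for the second integral, with $1-x$ in place of $x$. Integrating in $x$ and using \eqref{eq:bell}, we conclude that
\[
|F(p+v)-F(p)|^2\lesssim\Q(p,v)+\mathsf I\lesssim\Delta .
\]
The same bound holds with $-v$ in place of $v$. This proves \eqref{eq:want}, and hence Lemma \ref{le:nec}. \qed

\section{The proofs of Theorems \ref{th:sharp} and \ref{th:char} and of Corollary \ref{cor}}

\begin{lemma}\label{le:glue}
Let $K$ be odd, continuous and homogeneous. Then $K$ has property \textup{(G)} in each of these cases:
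\begin{enumerate}
\item $K$ is admissible;
\item $K$ is a Calder\'on-Zygmund kernel, and $T_\mu$ is bounded in $L^2(\mu)$ for every finite measure $\mu$ with polynomial growth and $W_\mu\in L^\infty(\mu)$.
\end{enumerate}
\end{lemma}

\begin{proof}
Consider the compactly supported measures with growth constant $1$. Let $\mathcal M_1$ consist of those that satisfy \eqref{eq:H} with $c_1=1$ and $\kappa=3$. Let $\mathcal M_2$ consist of those with $W_\mu\le1$ $\mu$-almost everywhere. We claim that in case $(i)$ the norms $\|T_\mu\|$ are uniformly bounded on $\mathcal M_i$.

Otherwise there are $\mu_j\in\mathcal M_i$ with $\|T_{\mu_j}\|\ge j$. Translations preserve $\mathcal M_i$ and these norms. So do dilations by a factor $t$, if the mass is multiplied by $t^n$. We may thus assume that $\supp\mu_j\subset B(2^{-j}e_1,8^{-j-1})$. Let $\mu=\sum_{j\ge1}\mu_j$ and $x\in\supp\mu_j$. For $r<2^{-j-2}$, the measures $\mu$ and $\mu_j$ agree on $B(x,r)$. For larger $r$,
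\[
\mu(B(x,r))\le\sum_{k:\,2^{-k}\le4r}8^{-kn}\lesssim\min(r^{3n},1).
\]
Hence $\mu$ has polynomial growth. Since $\beta^2\le\theta$, we also have $W_{\mu|_B}(x)\le W_{\mu_j|_B}(x)+C$ for every Borel set $B$. So $\mu$ satisfies \eqref{eq:H} in case (1), and $W_\mu\in L^\infty(\mu)$ in case (2). But $\|T_\mu\|\ge\|T_{\mu_j}\|$ for all $j$, which is a contradiction.

Now let $\sigma$ be the surface measure of an $L$-Lipschitz graph. In case (1), let $\mu$ be the restriction of $\sigma$ to the part of the graph over a cube. If a ball $B$ meets $\supp\mu$, then \eqref{eq:DS} gives
\[
\E(\mu|_B)\lesssim\min\big(r(B),\diam(\supp\mu)\big)^n\lesssim\mu(3B).
\]
So $c(L)\mu\in\mathcal M_1$, and (G) follows by letting the cube grow.

In case (2), let $Q$ be a cube with $0<\sigma(2Q)\le b\,\sigma(Q)$. Then $\sigma(Q)\gtrsim\diam(Q)^n$, and so $\E(\sigma|_Q)\lesssim\sigma(Q)$ by \eqref{eq:DS}. By Chebyshev's inequality, there is a compact set $G\subset Q$ with $\sigma(G)\ge\sigma(Q)/3$ on which $W_{\sigma|_Q}\le C(L)$. Then $c(L)\sigma|_G\in\mathcal M_2$, and Theorem \ref{th:BP}(2) gives (G).
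\end{proof}

\begin{lemma}\label{le:H1}
A function with property \textup{(C)} belongs to $H^1_{loc}$ on every line that avoids the origin.
\end{lemma}

\begin{proof}
Let $f$ and $g$ be the restrictions of the function and of $U$ to an open segment in $V$, and let $[\alpha,\alpha']$ be a compact subinterval. For small $h>0$, \eqref{eq:C} gives
\[
\int_\alpha^{\alpha'}|f(t+h)-f(t-h)|^2dt\le\int_0^h\big[g(\alpha'+\tau)-g(\alpha'-\tau)-g(\alpha+\tau)+g(\alpha-\tau)\big]d\tau .
\]
The right-hand side is $O(h^2)$ because $g$ is locally Lipschitz. Hence $f\in H^1(\alpha,\alpha')$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{th:char}]
Property (C) implies admissibility by Lemma \ref{le:graph} and \eqref{eq:GtoA}. The converse follows from Lemmas \ref{le:glue}(1) and \ref{le:nec}.

Let $d=2$. If $K$ has property (C), then $K(1,\cdot)$ and $K(\cdot,1)$ belong to $H^1_{loc}(\R)$ by Lemma \ref{le:H1}. As $K$ is odd and homogeneous, $K|_{\Sp^1}\in H^1(\Sp^1)$. Conversely, if $K|_{\Sp^1}\in H^1(\Sp^1)$, then \eqref{eq:CZ} holds with $\delta=1/2$, and $K$ is admissible by Theorem \ref{th:main}(b).
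\end{proof}

\begin{proof}[Proof of Theorem \ref{th:sharp}]
Choose positive integers $N_j$ such that $N_{j+1}\ge2N_j$ and $\omega(h)\ge jh$ for $h\le1/N_j$. Write the points of $\R^d$ as $(x_1,t,y,z)\in\R\times\R\times\R^{m-1}\times\R^{n-1}$. Take $\chi\in\mathcal C_c^\infty(\R)$ equal to $1$ on $[-4,4]$, and $\zeta\in\mathcal C_c^\infty(\R^{n-1})$ with integral $1$. Variables in $\R^0$, and the factors that depend on them, are omitted. Define
\[
K(1,t,y,z)=\sum_{j\ge1}N_j^{-1}\cos(N_jt)\,\chi(t)\,\chi(N_j|y|)\,\zeta(z).
\]
Extend $K$ to an odd homogeneous function that vanishes for $x_1=0$. Its restriction to the sphere is supported in a compact subset of $\{x_1\ne0\}$, where central projection onto the planes $x_1=\pm1$ is a diffeomorphism.

On the sphere, the $j$-th term is $O(1/N_j)$ and has Lipschitz constant $O(1)$. So the modulus of continuity of $K$ on the sphere is at most
\[
C\sum_j\min(h,1/N_j)\lesssim h\big(1+\#\{j:N_j\le1/h\}\big).
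\]
For $h\le2$ this is $O(\omega(h))$, and also $O(h\log(4/h))$. This proves (1).

The $H^s$ norm of the $j$-th term is $O(N_j^{s-1-(m-1)/2})$. For integers $s\ge0$ this follows by differentiation, and for the other $s\ge0$ by interpolation. These bounds are summable when $s<(m+1)/2$, which proves (2).

Finally, $K^\flat(1,t,0)=\sum_jN_j^{-1}\cos(N_jt)$ for $|t|\le4$. By Parseval's identity, this $2\pi$-periodic function is not in $H^1_{loc}(-4,4)$. So $K^\flat$ does not have property (C), by Lemma \ref{le:H1}, and $K$ does not have property (G), by Lemma \ref{le:nec}. Lemma \ref{le:glue}(2) now gives (3).
\end{proof}

\begin{proof}[Proof of Corollary \ref{cor}]
Let $\mathcal R$ be the Riesz transform. If $\mu$ has no atoms and $\mathcal R_\mu$ is bounded in $L^2(\mu)$, then $\mu$ has polynomial growth \cite[Part III, Proposition 1.4]{Da2}. The main result of \cite{DT} states that a finite measure $\nu$ in $\R^{n+1}$ with growth constant $c_0$ satisfies
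\[
\E(\nu)\lesssim c_0^2\|\nu\|+\sup_{\eps>0}\|\mathcal R_\eps\nu\|^2_{L^2(\nu)} .
\]
Taking $\nu=\mu|_B$ gives \eqref{eq:H}. Conversely, polynomial growth and \eqref{eq:H} imply that $\mu$ has no atoms and that $\mathcal R_\mu$ is bounded, by Theorem \ref{th:main}. So the measures in the corollary are exactly those in the definition of admissibility, and Theorems \ref{th:main} and \ref{th:char} apply.
\end{proof}

\end{document}
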